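\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Que}[Thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perv}{Perv}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\md}{\text{\rm mod-}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}

\title[Tilting complexes from non-commutative deformations]
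{Tilting complexes from non-commutative \\ deformations of simple collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the versal non-commutative deformation of a simple collection on a crepant resolution is a tilting complex as soon as the collection deforms over an algebra which is finite and faithful over the base. For an arbitrary projective morphism, we characterize the simple collections which arise from locally free tilting generators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix a projective morphism $f: Y \to X = \Spec(R)$ with closed fiber $Z$, where $(R,\m)$ is a complete noetherian local algebra over an algebraically closed field $k$ and $R/\m = k$.
A locally free tilting generator $P$ identifies $D^b(Y) = D^b(\text{coh}(Y))$ with the derived category of finitely generated $\End(P)$-modules. The modules themselves correspond to an abelian category $\Perv(Y/X)$ of perverse coherent sheaves.
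Kawamata (\cite{Kperv}~Theorem~6.1) proved that $P$ can be reconstructed from the simple objects of this category. Their versal non-commutative (NC) deformation is the sum of the distinct indecomposable summands of $P$, and its parameter algebra is the endomorphism algebra of this sum.

In that theorem the tilting generator is given in advance.
In this paper we remove this hypothesis and prove a converse.
We start from any {\em simple collection} $s = \bigoplus_{j=1}^m s_j$ in $D^b(Y)$ supported in $Z$, which means that
\begin{equation}\label{simple}
\dim \Hom(s_i,s_j) = \delta_{ij}, \qquad \Hom(s_i,s_j[p]) = 0 \text{ for } p < 0.
\end{equation}
We assume neither that $s$ generates the category nor that $Y$ has a tilting object.
The parameter algebra $A$ of the versal NC deformation of $s$ is an $R$-algebra.
For a crepant morphism, with fibers of any dimension, this algebra decides whether the versal deformation is tilting:

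\begin{Thm}[= Theorem~\ref{crepant}]\label{intro1}
Assume that $R$ is normal, $Y$ is integral and Gorenstein, $f$ is birational and $\omega_Y \cong \cO_Y$.
Then the following are equivalent:
\begin{enumerate}
\item The $s_j$ are the simple objects of a tilting complex on $Y$.
\item Some quotient algebra of $A$ is a finite and faithful $R$-module.
\item $A$ is finite over $R$, and its support is not contained in the discriminant locus of $f$.
\end{enumerate}
In this case the versal deformation of $s$ is a tilting complex $Q$ whose simple objects are the $s_j$, the algebra $A = \End(Q)$ is Cohen-Macaulay, and the quotient in (2) is $A$ itself.
\end{Thm}

Condition (2) asks only for one deformation whose parameter algebra is finite and dominant over $X$. Generation, the vanishing of higher extension groups and versality are all consequences.
If $f$ is an isomorphism outside $Z$, then (3) gives a dichotomy. A parameter algebra which is finite over $R$ is either finite dimensional, like the contraction algebras of \cite{DW} and \cite{Kperv}~Theorem~6.2, or derived equivalent to $Y$.

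We deduce a criterion for derived equivalences which involves no $\Ext^p$ with $p > 0$:

\begin{Cor}[= Corollary~\ref{functor}]
Let $f$ be as above, let $K$ be the fraction field of $R$, and let $\Lambda \ne 0$ be a finite torsion free $R$-algebra.
An $R$-linear exact functor $\Phi: D^b(\md\Lambda) \to D^b(Y)$ is an equivalence if $\Lambda \otimes_R K \to \End(\Phi(\Lambda)) \otimes_R K$ is bijective and the images of the simple $\Lambda$-modules satisfy (\ref{simple}).
\end{Cor}

Without crepancy, the failure of generation is confined to the canonical base locus:

\begin{Thm}[= Theorem~\ref{base locus} and Corollary~\ref{minimal}]\label{intro2}
Assume that $R$ is normal, $Y$ is integral and $f$ is birational.
Let $B$ be the locus where $Y$ is not Cohen-Macaulay or $\omega_Y$ is not generated by global sections.
Assume that $A$ has a quotient which is finite and faithful over $R$.
Then $s$ generates every object of $D^b(Y)$ supported in $Z \setminus B$.
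If $B \cap Z$ is finite, then $A$ is finite over $R$, and $D^b(Y)$ has a bounded $t$-structure with heart $\md A$ whose simple objects are the $s_j$ and whose projective generator is the versal deformation of $s$.
\end{Thm}

The set $B$ cannot be made smaller in general (Example~\ref{blowup}).
For the contraction of $\mathbf P^{n-1}$ in the total space of $\cO(-d)$, the last assertion holds for all such $s$ exactly when $d \ge n$ (Example~\ref{cone}).

For an arbitrary $f$, we determine the collections to which Kawamata's theorem applies:

\begin{Thm}[= Theorem~\ref{bundle}]\label{intro3}
The $s_j$ are the simple objects of $\Perv(Y/X)$ for some locally free tilting generator if and only if $A$ is finite over $R$ and $\cO_y$ is an iterated extension of the $s_j$ for every closed point $y \in Z$.
If $k$ is uncountable, then the condition on $A$ can be omitted.
\end{Thm}

Kawamata extended his theorem to arbitrary subsets of the simple objects in \cite{Kcurves}, again for a given tilting generator.
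In algebra, Rickard \cite{Rickard} constructed tilting complexes from generating simple collections over symmetric algebras. Generating simple collections correspond to silting objects by Koenig and Yang \cite{KY} for finite dimensional algebras, and by Fushimi \cite{Fushimi} for dg algebras over a complete local base.
Lemma~\ref{ind} and the construction of projective objects in \S 4 follow these ideas.
On a crepant resolution, generation is usually deduced from full faithfulness (\cite{Bridgeland}, \cite{BKR}, \cite{NCCR}), which requires control of all extension groups.

The main new step here is Proposition~\ref{factor}, which obtains generation from the flatness of a deformation and a trace on its parameter algebra.
It is modeled on Abouzaid's generation criterion for Fukaya categories \cite{Abouzaid}.
The base locus plays the same role as in the work of Kawatani and Okawa \cite{KO} on semi-orthogonal decompositions, although our subcategories are not assumed to be admissible.

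The characteristic of $k$ is arbitrary throughout.

\section{Non-commutative deformations}

Let $D^b_Z(Y) \subset D^b(Y) \subset D^-(Y) \subset \Dqc(Y)$ be the derived categories of bounded coherent complexes supported in $Z$, bounded coherent complexes, bounded above coherent complexes, and quasi-coherent complexes.
We use their standard enhancements as $R$-linear stable $\infty$-categories (\cite{Lurie}). Thus cones, limits and colimits are functorial, and $\RHom$ takes values in $D(R)$.
Limits and colimits of complexes are taken in $\Dqc(Y)$.

We will use the following standard facts for $E \in D^-(Y)$.
The $R$-module $\Hom(E,F)$ is finite for $F \in D^b(Y)$, and has finite length for $F \in D^b_Z(Y)$.
The functor $\Hom(E,\bullet)$ commutes with colimits of sequences which are uniformly bounded below.
By truncating a locally free resolution we obtain {\em perfect approximations} of $E$, namely morphisms $G \to E$ from perfect complexes whose cones lie in arbitrarily negative degrees.

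Let $D_X$ be a dualizing complex of $R$ whose lowest cohomology is in degree $0$, and let $D_Y = f^!D_X \in D^b(Y)$. Grothendieck duality reads
\begin{equation}\label{duality}
\RHom(E,D_Y) \cong \RHom_R(R\Gamma(Y,E),D_X).
\end{equation}

\begin{Defn}
A {\em tilting complex} is a perfect complex $T$ such that $\Hom(T,T[p]) = 0$ for $p \ne 0$ and $\RHom(T,\bullet): D^b(Y) \to D^b(\md\End(T))$ is an equivalence.
Its {\em simple objects} are the objects corresponding to the simple $\End(T)$-modules.
\end{Defn}

The tilting generators of \cite{Kperv} are the tilting complexes which are locally free sheaves.

\begin{Defn}
Let $s = \bigoplus_{j=1}^m s_j \in D^b_Z(Y)$ be a simple collection in the sense of (\ref{simple}).
We denote by $\cA$ the category of iterated extensions of the $s_j$, and by $\cT$ the triangulated subcategory which they generate.
We say that $s$ is {\em full} if $\cT = D^b_Z(Y)$.
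\end{Defn}

For example, the simple objects of a tilting complex form a full collection.

It is well known that $\cA$ is the heart of a bounded $t$-structure on $\cT$, and that it is a category of finite length whose simple objects are the $s_j$ (\cite{AlNofayan}, \cite{KY}).
A triangulated category with a bounded $t$-structure is idempotent complete (\cite{LC}). Hence $\cT$ is closed under direct summands.

The versal NC deformation of $s$ is the tower of universal extensions in $\cA$
\[
Q^{(0)} = s, \qquad
0 \to \bigoplus_j \Ext^1(Q^{(n)},s_j)^* \otimes s_j \to Q^{(n+1)} \to Q^{(n)} \to 0,
\]
and its parameter algebra is $A = \varprojlim \End(Q^{(n)})$ (\cite{Kmulti}, \cite{Kperv}~\S 5).
This tower is the projective cover of $s$ in the category of pro-objects of $\cA$. Therefore (\cite{Gabriel}~Chapter~IV) $A$ is complete with respect to its Jacobson radical $M$, we have $A/M^{n+1} = \End(Q^{(n)})$, and there is an equivalence
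\begin{equation}\label{Psi}
\Psi: \{\text{finite dimensional right $A$-modules}\} \to \cA, \qquad \Psi(A/M^{n+1}) = Q^{(n)}.
\end{equation}
The action of $R$ on the $Q^{(n)}$ makes $A$ an $R$-algebra with $\m A \subset M$, and $\Psi$ is $R$-linear.
A quotient algebra of $A$ is the parameter algebra of an induced NC deformation of $s$.

The following lemma gives a test for membership in $\cT$.

\begin{Lem}\label{ind}
For $F \in D^b_Z(Y)$, there is a sequence $F = F^0 \to F^1 \to \cdots$ in $D^b_Z(Y)$, uniformly bounded below, whose colimit $F^{\infty}$ has the following properties:
\begin{enumerate}
\item $\RHom(E,F^{\infty}) = 0$ for all $E \in \cT$.
\item If the morphism $F \to F^{\infty}$ is zero, then $F \in \cT$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $p_0$ such that $\Hom(s,F[q]) = 0$ for $q < p_0$.
Let $F^{n+1}$ be the cone of the evaluation morphism
\[
W^n = \bigoplus_j \bigoplus_{p=p_0}^{p_0+n} \Hom(s_j[-p],F^n) \otimes_k s_j[-p] \to F^n.
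\]
The $W^n$, and hence the $F^n$, are uniformly bounded below.
By (\ref{simple}), we have $\Hom(s,W^n[q]) = 0$ for $q < p_0$, and $\Hom(s,W^n[p_0]) \to \Hom(s,F^n[p_0])$ is bijective.
It follows by induction that $\Hom(s,F^n[q]) = 0$ for $q < p_0$.
For $p_0 \le q \le p_0+n$, the map $\Hom(s,F^n[q]) \to \Hom(s,F^{n+1}[q])$ is zero.
This proves (1).

If $F \to F^{\infty}$ is zero, then so is $F \to F^n$ for some $n$.
Then $F$ is a direct summand of the fiber of $F \to F^n$, which belongs to $\cT$.
\end{proof}

\section{Algebraization}

In this section we show that a formal deformation whose parameter algebra is finite over $R$ comes from a bounded coherent complex on $Y$.
We fix a closed embedding $i: Y \to \mathbf P^r_R$.

\begin{Lem}\label{Beilinson}
Let $E \in \Dqc(Y)$ and $-\infty \le a \le b < \infty$.
If the complexes $R\Gamma(Y,E(-j))$ for $0 \le j \le r$ have cohomology only in degrees $[a,b]$, then $E$ has cohomology only in degrees $[a-r,b]$.
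If their cohomology modules are finite over $R$, then the cohomology sheaves of $E$ are coherent.
\end{Lem}

\begin{proof}
By the resolution of the diagonal (\cite{Beilinson}), $i_*E$ is an iterated extension of the complexes $R\Gamma(Y,E(-j)) \otimes_R \Omega^j_{\mathbf P^r_R/R}(j)[j]$ for $0 \le j \le r$.
\end{proof}

Let $\text{mod}_R(A)$ be the category of right $A$-modules which are finite over $R$.
We write $N_n = N/\m^nN$ for such a module $N$.
We will repeatedly use the following form of induction:

\smallskip

$(*)$ {\em A property holds for all $N \in \text{\rm mod}_R(A)$ if it holds for modules of finite length, is stable under extensions, and passes from $N/tN$ to $N$ whenever $t \in \m$ is a non-zero divisor on $N$.}

\smallskip

\noindent
Indeed, one divides $N$ by its largest submodule of finite length and argues by induction on the dimension of the support.

\begin{Prop}\label{algebraization}
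The formula $\Psi(N) = \varprojlim \Psi(N_n)$ extends (\ref{Psi}) to an $R$-linear fully faithful functor $\Psi: \text{\rm mod}_R(A) \to D^b(Y)$ with the following properties:
\begin{enumerate}
\item $\Psi$ sends short exact sequences to distinguished triangles, and the cohomology of $\Psi(N)$ lies in a finite interval of degrees which is independent of $N$.
\item $\Hom(E,\Psi(N)) = \varprojlim \Hom(E,\Psi(N_n))$ for $E \in D^-(Y)$.
\item $\Hom(\Psi(N),F) = \varinjlim \Hom(\Psi(N_n),F)$ for $F \in D^b_Z(Y)$.
\item $\Hom(\Psi(N),\Psi(N')[p]) = 0$ for $p < 0$.
\item If $A$ is finite over $R$, then $\Ext^1_A(N,N') \cong \Hom(\Psi(N),\Psi(N')[1])$.
\end{enumerate}
\end{Prop}

\begin{proof}
There are no negative extensions between objects of $\cA$. Hence diagrams in $\cA$ lift canonically to the enhancement, and the formula defines a functor to $\Dqc(Y)$.
An exact sequence $0 \to N' \to N \to N'' \to 0$ gives exact sequences
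\[
0 \to N'/(N' \cap \m^nN) \to N_n \to N''_n \to 0.
\]
The first tower is pro-isomorphic to $\{N'_n\}$ by the Artin-Rees lemma, so we obtain a distinguished triangle in the limit.
We have (2) because the spaces $\Hom(E,\Psi(N_n)[-1])$ are finite dimensional, so that their $\varprojlim^1$ vanishes.

Fix $j$ with $0 \le j \le r$, and put $H^p(N) = H^p(Y,\Psi(N)(-j))$.
The objects of $\cA$ have cohomology in a fixed finite interval. By (2), $H^p(N)$ therefore vanishes for $p$ outside a fixed finite interval.
Moreover $H^p(N)$ is an inverse limit of $R$-modules of finite length, hence is $\m$-adically separated.
We prove by $(*)$ that it is finite over $R$.
If $t$ is a non-zero divisor on $N$, then $H^p(N)/tH^p(N) \subset H^p(N/tN)$ is finite.
A separated module over a complete local ring is finite if its reduction modulo $\m$ is (\cite{Matsumura}~Theorem~8.4), so $H^p(N)$ is finite.
Now Lemma~\ref{Beilinson} gives $\Psi(N) \in D^b(Y)$ and (1). The functor $\Psi$ is $R$-linear by (2).

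For (3), let $C(N)$ be the cone of
\[
\varinjlim \RHom(\Psi(N_n),F) \to \RHom(\Psi(N),F).
\]
It vanishes if $N$ has finite length, and $C$ sends short exact sequences to distinguished triangles.
Multiplication by $t \in \m$ on $N$ induces a locally nilpotent endomorphism of the cohomology of $C(N)$.
If $t$ is a non-zero divisor and $C(N/tN) = 0$, then this endomorphism is also bijective, so $C(N) = 0$.
Thus (3) follows from $(*)$.

By (2) and (3), we have
\[
\Hom(\Psi(N),\Psi(N')[p]) = \varprojlim_l \varinjlim_n \Hom(\Psi(N_n),\Psi(N'_l)[p]).
\]
This is $0$ for $p < 0$ and $\Hom_A(N,N')$ for $p = 0$.

Assume that $A$ is finite over $R$.
An extension of $A/\m^nA$ by $N'_l$ splits after pulling back to $A/\m^{n+l}A$. Hence the above group vanishes for $N = A$ and $p = 1$.
For a general $N$, take an exact sequence $0 \to N'' \to A^{\oplus c} \to N \to 0$.
Then both sides of (5) are the cokernel of $\Hom_A(A^{\oplus c},N') \to \Hom_A(N'',N')$.
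\end{proof}

When $A$ is finite over $R$, we put $Q = \Psi(A) = \varprojlim Q^{(n)}$ and also call it the {\em versal deformation}. We have $\End(Q) = A$.

The flatness of a deformation over its parameter algebra has the following consequence. No assumption on the global dimension is needed.

\begin{Prop}\label{adjoint}
Let $A'$ be a quotient algebra of $A$ which is finite over $R$, and let $Q' = \Psi(A')$.
Then $Q'$ is a left $A'$-module in $\Dqc(Y)$, and $N \otimes^L_{A'} Q' \cong \Psi(N)$ for $N \in \md A'$.
There is an $R$-linear exact functor $U$ of enhanced categories, from perfect complexes on $Y$ to perfect complexes of right $A'$-modules, with natural isomorphisms
\begin{equation}\label{U}
\RHom(G,V \otimes^L_{A'} Q') \cong \RHom_{A'}(U(G),V)
\end{equation}
for all complexes $V$ of right $A'$-modules.
\end{Prop}

\begin{proof}
By Proposition~\ref{algebraization}, the truncation $\tau^{\le 0}\RHom(Q',Q')$ is the ordinary $R$-algebra $A'$.
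This gives the module structure, and $\bullet \otimes^L_{A'} Q'$ is left adjoint to $\RHom(Q',\bullet)$.
We also have $N = \tau^{\le 0}\RHom(Q',\Psi(N))$, and hence a natural morphism $N \otimes^L_{A'} Q' \to \Psi(N)$.
Its cone $C(N)$ vanishes for free $N$, so $C(N) \cong C(N')[1]$ for a syzygy $N'$ of $N$.
Since the $C(N)$ are bounded above uniformly in $N$, they are all zero.

If $G$ is perfect, then $\RHom(G,Q')$ is a complex of left $A'$-modules with bounded finite cohomology, and
\[
V \otimes^L_{A'} \RHom(G,Q') \cong \RHom(G,V \otimes^L_{A'} Q').
\]
For $V = A'/\text{rad}(A')$, the right hand side is $\RHom(G,\Psi(V))$, which is bounded.
Therefore the minimal projective resolution of $\RHom(G,Q')$ is finite.
We put $U(G) = \RHom_{A'}(\RHom(G,Q'),A')$.
\end{proof}

\section{Perverse coherent sheaves}

Suppose that $A$ is finite over $R$, and let $\cP = \Psi(\md A)$.
By Proposition~\ref{algebraization}, $\cP$ is a full abelian subcategory of $D^b(Y)$ which has no negative extensions, is closed under extensions, and whose short exact sequences are distinguished triangles.
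Such a subcategory is the heart of a bounded $t$-structure on the triangulated subcategory $\langle \cP \rangle$ which it generates (\cite{BBD}~1.3.13). In particular $\langle \cP \rangle$ is closed under direct summands.
We will see that $\langle \cP \rangle = D^b(Y)$ if $s$ is full, so that $\cP$ takes the place of $\Perv(Y/X)$.

\begin{Lem}\label{pro}
Assume that $A$ is finite over $R$.
Let $F \in D^b(Y)$, and let $p$ be an integer such that $\Hom(F,\Psi(N)[p-1]) = 0$ for all $N \in \md A$.
Then there is a morphism $F_{\infty} \to F$ in $D^-(Y)$ which induces isomorphisms
\[
\Hom(F_{\infty},\Psi(N)[q]) \cong
\begin{cases} \Hom(F,\Psi(N)[q]) &\text{ for } q < p, \\ 0 &\text{ for } q \ge p \end{cases}
\]
for all $N$.
If $F_{\infty} = 0$, then $F \in \langle \cP \rangle$.
\end{Lem}

\begin{proof}
Take a perfect approximation $G \to F$ which does not change $\Hom(\bullet,\Psi(N)[q])$ for any $N$ and $q \le p$. Represent $U(G)$ by a minimal complex $W$ of projective $A$-modules.
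By (\ref{U}) and the assumption, we have $W^{1-p} = 0$.
Hence the functor $N \mapsto \Hom(F,\Psi(N)[p])$ is represented by the module $H = H^{-p}(W)$.

Let $F'$ be the fiber of the universal morphism $F \to \Psi(H)[p]$.
The induced map
\[
\Hom(\Psi(H),\Psi(N)[q-p]) \to \Hom(F,\Psi(N)[q])
\]
has source zero for $q < p$, and is bijective for $q = p$.
It is injective for $q = p+1$.
Indeed, if the class of an extension $0 \to N \to H' \to H \to 0$ is in the kernel, then the universal morphism lifts to $\Psi(H')[p]$, and the lift corresponds to a splitting $H \to H'$.
It follows that $\Hom(F',\Psi(N)[q])$ is equal to $\Hom(F,\Psi(N)[q])$ for $q < p$, and vanishes for $q = p$.

By repeating this construction, we obtain a tower $\cdots \to F_{p+1} \to F_p = F$ such that the cone of $F_{n+1} \to F_n$ belongs to $\cP[n]$.
Let $F_{\infty}$ be its limit.
By Proposition~\ref{algebraization}~(1) and Lemma~\ref{Beilinson}, the cone of $F_{\infty} \to F_n$ lies in degrees $\le c-n$ for a constant $c$.
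Thus $F_{\infty} \in D^-(Y)$, and for each $E \in D^b(Y)$ we have $\Hom(F_{\infty},E) = \Hom(F_n,E)$ for large $n$.
This gives the formula.

If $F_{\infty} = 0$, then $F_n \to F$ is zero for large $n$. Then $F$ is a direct summand of its cone, which belongs to $\langle \cP \rangle$.
\end{proof}

\begin{Thm}\label{full}
The following conditions (a) and (b) are equivalent. If $k$ is uncountable, they are also equivalent to (c).
\begin{enumerate}
\item[(a)] $s$ is full.
\item[(b)] $A$ is finite over $R$, and $\cO_y \in \cT$ for all closed points $y \in Z$.
\item[(c)] $\cO_y \in \cT$ for all closed points $y \in Z$.
\end{enumerate}
If $s$ is full, then $\cP \cong \md A$ is the heart of a bounded $t$-structure on $D^b(Y)$, its simple objects are the $s_j$, and the versal deformation $Q$ is the direct sum of its indecomposable projective objects.
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b).
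For $E \in \cT$, we regard the cohomology objects of $E$ with respect to $\cA$ as $A$-modules, and denote by $\ell(E)$ the least integer $l \ge 0$ such that $M^l$ annihilates all of them.
The function $\ell$ is subadditive in distinguished triangles, and a bound on $\ell$ is preserved by shifts, finite direct sums and direct summands.

Let $Y_0$ be the scheme theoretic closed fiber.
By \cite{Rouquier}~Theorem~7.38, every object of $D^b(Y_0)$ is obtained from one fixed object by these three operations and a bounded number of cones.
The direct image of $D^b(Y_0)$ is contained in $\cT$, so $\ell$ is bounded on coherent $\cO_{Y_0}$-modules.
If $E \in \cA$ is annihilated by $\m$, then its cohomology sheaves are $\cO_{Y_0}$-modules, and they lie in a fixed interval of degrees.
Hence $\ell(E) \le l$ for a constant $l$.

It follows that $M^l \subset \m A + M^n$ for all $n$.
The ideal $\m A$ is closed, since it is the image of a continuous map $A^{\oplus c} \to A$ of linearly compact vector spaces.
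Thus $M^l \subset \m A$, and $A/\m A$ is finite dimensional.
Since $A$ is $\m$-adically separated, it is finite over $R$.

\smallskip

(b) $\Rightarrow$ (a).
Let $F \in D^b(Y)$. We apply Lemma~\ref{pro} with $p$ so small that $\Hom(F,\Psi(N)[q]) = 0$ for all $N$ and all $q < p$.
Then $\RHom(F_{\infty},s) = 0$, so $\RHom(F_{\infty},\cO_y) = 0$ for all closed points $y \in Z$. These are all the closed points of $Y$, hence $F_{\infty} = 0$.
Therefore $\langle \cP \rangle = D^b(Y)$, which proves the last assertion of the theorem.
If $F \in D^b_Z(Y)$, then $F$ is annihilated by a power of $\m$. Its cohomology objects with respect to $\cP$ then have finite length, and $F \in \cT$.

\smallskip

(c) $\Rightarrow$ (a).
We use Amitsur's countability argument.
By d\'evissage, it is sufficient to prove that $F = \cO_W$ belongs to $\cT$ for every closed subvariety $W \subset Z$.
By induction, we may assume that $\dim W > 0$ and that $\cT$ contains all coherent sheaves supported in proper closed subsets of $W$.

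Let $F^{\infty}$ be as in Lemma~\ref{ind}.
The restriction $\Hom(\cO_W,F^{\infty}) \to \Hom(I,F^{\infty})$ is bijective for every non-zero coherent ideal $I \subset \cO_W$.
A rational function on $W$ is a homomorphism $I \to \cO_W$ for some $I$, so $\Hom(\cO_W,F^{\infty})$ is a vector space over the function field $k(W)$.
Its dimension over $k$ is countable, since it is equal to $\varinjlim \Hom(\cO_W,F^n)$. The dimension of $k(W)$ over $k$ is uncountable.
Hence $\Hom(F,F^{\infty}) = 0$, and $F \in \cT$.
\end{proof}

\begin{Prop}\label{silting}
Assume that $s$ is full.
Then there is a perfect complex $P$ such that $\RHom(P,\Psi(N)) \cong N$ for $N \in \md A$, and $\Hom(P,P[p]) = 0$ for $p > 0$.
If also $\Hom(P,P[p]) = 0$ for $p < 0$, then $P \cong Q$, and $Q$ is a tilting complex whose simple objects are the $s_j$.
\end{Prop}

\begin{proof}
We apply Lemma~\ref{pro} to $F = Q$ and $p = 2$, and put $P = Q_{\infty}$.
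Then $\RHom(P,\Psi(N)) \cong N$.
It follows that, for $E \in D^b(Y)$, the group $\Hom(P,E[q])$ underlies the $q$-th cohomology object of $E$ with respect to $\cP \cong \md A$.
In particular $\RHom(P,E)$ is bounded.

By taking $E = D_Y(j)$ and using (\ref{duality}), we see that $R\Gamma(Y,P(-j))$ is bounded. Hence $P \in D^b(Y)$ by Lemma~\ref{Beilinson}.
By taking $E = \cO_y$, we then see that $P$ is perfect.
Since $\Hom(P,\Psi(N)[q]) = 0$ for $q < 0$, the cohomology of $P$ with respect to $\cP$ vanishes in positive degrees. This means that $\Hom(P,P[p]) = 0$ for $p > 0$.

If the same holds for $p < 0$, then $P \in \cP$, and $P \to Q$ is an isomorphism by the Yoneda lemma.
By Proposition~\ref{adjoint}, the adjoint functors $\bullet \otimes^L_A Q$ and $\RHom(Q,\bullet)$ are then mutually inverse on $\md A$ and $\cP$. Hence they are so on $D^b(\md A)$ and $D^b(Y)$.
\end{proof}

The last condition is not automatic. On $\mathbf P^1_k$, the full collection $s = \cO \oplus \cO(-1)[2]$ is its own versal deformation, but $\Hom(s,s[2]) \ne 0$.

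\begin{Thm}\label{bundle}
The following are equivalent:
\begin{enumerate}
\item The $s_j$ are the simple objects of $\Perv(Y/X)$ for a locally free tilting generator.
\item $A$ is finite over $R$, and $\cO_y \in \cA$ for all closed points $y \in Z$.
\end{enumerate}
In this case the versal deformation $Q$ is such a tilting generator.
If $k$ is uncountable, then the finiteness of $A$ can be omitted from (2).
\end{Thm}

\begin{proof}
Assume (1). Then $s$ is full, so $A$ is finite over $R$.
Since the tilting generator is locally free, $\cO_y$ corresponds to a finite dimensional module in degree $0$. Thus $\cO_y \in \cA$.

Assume (2), or only its second half if $k$ is uncountable.
Then $s$ is full by Theorem~\ref{full}.
For $P$ as in Proposition~\ref{silting}, $\RHom(P,\cO_y)$ is concentrated in degree $0$ for all closed points $y$.
Hence $P$ is a locally free sheaf. It has no negative self-extensions, so $Q \cong P$ is a tilting generator.
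\end{proof}

\section{Traces and the canonical sheaf}

From now on, we assume that $R$ is normal with fraction field $K$, that $Y$ is integral, and that $f$ is birational.
The lowest cohomology sheaf of $D_Y$ is then the canonical sheaf $\omega_Y = H^0(D_Y)$, which is torsion free of rank $1$.
Let $B \subset Y$ be the closed subset where $Y$ is not Cohen-Macaulay or $\omega_Y$ is not generated by global sections.

In this section, $A'$ is a quotient algebra of $A$ which is finite and faithful over $R$, and $Q' = \Psi(A')$.
Let $Q'_K$ be the stalk of $Q'$ at the generic point.
It has no negative self-extensions, and its endomorphism algebra is $A'_K = A' \otimes_R K \ne 0$.
Thus $Q'_K$ is a non-zero vector space placed in a single degree, and $A'_K = \End_K(Q'_K)$.

\begin{Prop}\label{factor}
Let $L$ be an invertible sheaf on $Y$, and let $\theta \in H^0(Y,\omega_Y) = \Hom(\cO_Y,D_Y)$.
Then $\theta: L \to L \otimes D_Y$ factors through an object of the thick subcategory generated by $Q'$.
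\end{Prop}

\begin{proof}
We first construct a trace.
For $a \in A'$, let $\tau(a) \in K$ be the trace of $a$ on the vector space $Q'_K$.
Since $a$ is integral over $R$ and $R$ is normal, we have $\tau(a) \in R$.
The $R$-linear map $\tau: A' \to R$ vanishes on commutators.
By composing it with the Hattori-Stallings trace, we obtain an $R$-valued trace for endomorphisms of finitely generated projective $A'$-modules.
The trace of the identity of such a module $W$ is the length of $W \otimes_R K$ over $A'_K$.
For a finite complex $W$ of such modules, the alternating sum of the traces is a morphism of complexes $\Hom^{\bullet}_{A'}(W,W) \to R$.

The complex $U(L)$ of Proposition~\ref{adjoint} is perfect, so we obtain a morphism in $D(R)$
\[
\lambda: R\Gamma(Y,\cO_Y) = \RHom(L,L) \to \RHom_{A'}(U(L),U(L)) \to R.
\]
Since $U(L) \otimes_R K$ is the $A'_K$-dual of $Q'_K$, it is a simple module placed in a single degree.
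Hence $\lambda(1) = \pm 1$. We change the sign of $\lambda$ if necessary, so that $\lambda u = \text{id}$ for the unit $u: R \to R\Gamma(Y,\cO_Y)$.

By (\ref{duality}), $\theta$ corresponds to an element $\hat\theta$ of
\[
\Hom_{D(R)}(R\Gamma(Y,\cO_Y),D_X) \cong H^0(Y,\omega_Y).
\]
Since $f$ is birational, $u \otimes K$ is an isomorphism, and its inverse is $\lambda \otimes K$.
Thus $\hat\theta$ and $\hat\theta u \lambda$ agree over $K$.
The $R$-module $H^0(Y,\omega_Y)$ is torsion free, hence
\begin{equation}\label{theta}
\hat\theta = \hat\theta u \lambda.
\end{equation}

Now let $T = U(L) \otimes^L_{A'} Q'$. It belongs to the thick subcategory generated by $Q'$, because $U(L)$ is perfect.
Let $\epsilon: L \to T$ correspond to the identity of $U(L)$ under (\ref{U}), and let $E \in D^b(Y)$ be the fiber of $\epsilon$.
We have to prove that the composition $E \to L \to L \otimes D_Y$ is zero.
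Take a perfect approximation $G \to E$ such that $\Hom(E,L \otimes D_Y) \to \Hom(G,L \otimes D_Y)$ is injective, and let $\alpha: G \to L$ be the induced morphism.
It is sufficient to prove that $\theta\alpha = 0$.

Under (\ref{U}), the morphism $\epsilon\alpha = 0$ corresponds to $U(\alpha)$. Hence $U(\alpha) = 0$.
Let $\alpha_*: \RHom(L,G) \to \RHom(L,L)$ be the composition with $\alpha$.
Since $U$ is an $R$-linear enhanced functor, $\lambda\alpha_*$ factors through
\[
U(\alpha)_*: \RHom_{A'}(U(L),U(G)) \to \RHom_{A'}(U(L),U(L)).
\]
Therefore $\lambda\alpha_* = 0$ in $D(R)$, and $\hat\theta\alpha_* = 0$ by (\ref{theta}).
But $\hat\theta\alpha_*$ corresponds to $\theta\alpha$ under the duality isomorphism
\[
\Hom_{D(R)}(\RHom(L,G),D_X) \cong \Hom(G,L \otimes D_Y).
\]
Thus $\theta\alpha = 0$.
\end{proof}

If $D_Y \cong \cO_Y$, then the proposition says that every invertible sheaf belongs to the thick subcategory generated by $Q'$. In general we have the following:

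\begin{Prop}\label{orthogonal}
Let $E \in \Dqc(Y)$ be bounded below with cohomology supported in $Z$, and assume that $\RHom(Q',E) = 0$.
Then $E$ is supported in $B \cap Z$.
If $B \cap Z$ is finite, then $E = 0$.
\end{Prop}

\begin{proof}
The open set $Y \setminus B$ is covered by affine open subsets $V = \{g \ne 0\}$ with $g \in H^0(Y,\cO_Y(l))$ and $l > 0$.
On such a subset we have $D_Y|_V = \omega_V$, and
\[
\Hom_V(\omega_V,E|_V[q]) = \varinjlim_n \Hom(D_Y(-nl),E[q]).
\]
We apply Proposition~\ref{factor} to $L = \cO_Y(-nl)$. It follows that every morphism $c: \omega_V \to E|_V[q]$ satisfies $c \circ \theta|_V = 0$ for all $\theta \in H^0(Y,\omega_Y)$.

Suppose that $E|_V \ne 0$, and let $H = H^q(E)|_V$ be its lowest cohomology sheaf.
The morphisms $c$ are then the homomorphisms $\omega_V \to H$.
Since the sections $\theta$ generate $\omega_V$, we obtain $\Hom(\omega_V,H) = 0$.
This is impossible, because $V$ is affine and $\omega_V$ has full support, so that $\Hom(\omega_V,H)$ and $H$ have the same associated primes.

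If $B \cap Z$ is finite, then $E$ is a direct sum of complexes $E_y$ supported at closed points $y$.
The stalk $Q'_y$ is not zero, since the support of $Q'$ is closed and contains the generic point.
If $E_y \ne 0$, then there is a non-zero homomorphism, factoring through the residue field, from the highest cohomology of $Q'_y$ to the lowest cohomology of $E_y$.
It gives a non-zero class in $\RHom(Q',E_y)$, a contradiction.
\end{proof}

\section{Versal deformations}

We keep the assumptions on $f$ made at the beginning of \S 5.

\begin{Thm}\label{base locus}
Assume that $A$ has a quotient algebra which is finite and faithful over $R$.
Then $\cT$ contains every $F \in D^b_Z(Y)$ whose support is disjoint from $B$.
If $B \cap Z$ is finite, then $s$ is full.
\end{Thm}

\begin{proof}
Let $A'$ be the quotient and $Q' = \Psi(A')$.
For $F \in D^b_Z(Y)$, take $F^{\infty} = \varinjlim F^l$ as in Lemma~\ref{ind}.
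By Proposition~\ref{algebraization}~(3), we have
\[
\begin{split}
\Hom(Q',F^{\infty}[p]) &= \varinjlim_l \varinjlim_n \Hom(\Psi(A'/\m^nA'),F^l[p]) \\
&= \varinjlim_n \Hom(\Psi(A'/\m^nA'),F^{\infty}[p]) = 0
\end{split}
\]
for all $p$, because $\Psi(A'/\m^nA') \in \cT$.
By Proposition~\ref{orthogonal}, $F^{\infty}$ is supported in $B$, and it vanishes if $B \cap Z$ is finite.
In both cases of the theorem the morphism $F \to F^{\infty}$ is therefore zero, and $F \in \cT$.
\end{proof}

The {\em discriminant locus} of $f$ is the complement of the largest open subset of $X$ over which $f$ is an isomorphism.

\begin{Cor}\label{minimal}
Assume that $B \cap Z$ is finite. Then the following are equivalent:
\begin{enumerate}
\item $s$ is full.
\item Some quotient algebra of $A$ is finite and faithful over $R$.
\item $A$ is finite over $R$, and its support is not contained in the discriminant locus of $f$.
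\end{enumerate}
In this case the $s_j$ are the simple objects, and $Q$ is a projective generator, of the heart $\cP \cong \md A$ of a bounded $t$-structure on $D^b(Y)$.
\end{Cor}

\begin{proof}
We have just proved (2) $\Rightarrow$ (1).
If (1) holds, then Theorem~\ref{full} gives the finiteness of $A$ and the last assertion.
An element of $R$ which annihilates $A$ acts nilpotently on $\cO_Y \in \langle \cP \rangle$, so it is zero. Hence the support of $A$ is $X$, and (3) holds.

Assume (3), and let $\p$ be a point of the support outside the discriminant locus.
We may localize complexes on $Y$ at $\p$.
Let $N = A/\p A$ and $E = \Psi(N)_{\p}$.
The ring $\End(E) = N_{\p}$ is non-zero and is annihilated by $\p$. Hence $E \ne 0$, and its cohomology modules are vector spaces over the residue field of $\p$.
If $a \le b$ are the lowest and highest degrees of its cohomology, then
\[
\Hom(E,E[a-b]) = \Hom(H^b(E),H^a(E)) \ne 0.
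\]
Thus $a = b$ by Proposition~\ref{algebraization}~(4).

By the same proposition, $\Hom(Q_{\p},E[p])$ is non-zero for $p = 0$ and vanishes for $p = \pm 1$.
Therefore the minimal free resolution of $Q_{\p}$ over $R_{\p}$ has a non-zero term in degree $a$, and the two adjacent terms vanish.
So $Q_{\p}$ has a shift of $R_{\p}$ as a direct summand, and $A = \End(Q)$ is faithful over $R$.
\end{proof}

\begin{Thm}\label{crepant}
Assume that $Y$ is Gorenstein and $\omega_Y \cong \cO_Y$.
Then the conditions of Corollary~\ref{minimal} hold if and only if the $s_j$ are the simple objects of a tilting complex.
In this case:
\begin{enumerate}
\item The versal deformation $Q$ is a tilting complex whose simple objects are the $s_j$.
\item $A = \End(Q)$ is a maximal Cohen-Macaulay $R$-module.
\item No proper quotient algebra of $A$ is faithful over $R$.
\end{enumerate}
\end{Thm}

\begin{proof}
We have $D_Y \cong \cO_Y$ and $B = \emptyset$.
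The simple objects of a tilting complex form a full collection.
Conversely, assume that $s$ is full, and let $P$ be as in Proposition~\ref{silting}.
Since $P$ is perfect, (\ref{duality}) gives
\[
\RHom(P,P) \cong \RHom_R(\RHom(P,P),D_X).
\]
The complex $\RHom(P,P)$ lies in degrees $\le 0$, and $D_X$ lies in degrees $\ge 0$. Hence the right hand side lies in degrees $\ge 0$.
Thus $P$ has no negative self-extensions, and we obtain (1).

The above isomorphism now reads $A \cong \RHom_R(A,D_X)$, which implies (2).
In particular $A$ is torsion free. Moreover $A \otimes_R K$ is a matrix algebra, as we saw in \S 5.
Hence every non-zero two-sided ideal of $A$ contains a non-zero element of $R$. This is (3).
\end{proof}

\begin{Cor}\label{functor}
Assume that $Y$ is Gorenstein and $\omega_Y \cong \cO_Y$.
Let $\Lambda \ne 0$ be a finite torsion free $R$-algebra, and let $\Phi: D^b(\md\Lambda) \to D^b(Y)$ be an $R$-linear exact functor such that:
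\begin{enumerate}
\item $\Lambda \otimes_R K \to \End(\Phi(\Lambda)) \otimes_R K$ is bijective.
\item The images of the simple $\Lambda$-modules, one from each isomorphism class, form a simple collection $s$.
\end{enumerate}
Then $\Phi$ is an equivalence.
\end{Cor}

\begin{proof}
By Morita equivalence, we may assume that the simple $\Lambda$-modules are $1$-dimensional.
The functor $\Psi^{-1}\Phi$ from finite dimensional $\Lambda$-modules to finite dimensional $A$-modules is exact, and it sends each simple module to a $1$-dimensional one.
As a functor to vector spaces, it is therefore pro-represented by the projective cover $\Lambda$ of the sum of the simple modules.
Hence it is the restriction of scalars along a homomorphism of $R$-algebras $g: A \to \Lambda$.
The image of $g$ is finite and faithful over $R$.
By Theorem~\ref{crepant}, $g$ is injective and we can identify $D^b(Y)$ with $D^b(\md A)$.

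For $N \in \md\Lambda$, the complex $\Phi(N)$ is concentrated in degree $0$.
This follows from the induction $(*)$ for $\Lambda$ and Nakayama's lemma, since $H^p(\Phi(N))/tH^p(\Phi(N)) \subset H^p(\Phi(N/tN))$.
Thus $\Phi$ induces an exact $R$-linear functor $\md\Lambda \to \md A$.
It commutes with reduction modulo $\m^n$, so it is the restriction along $g$ on all of $\md\Lambda$.

Let $n$ be the size of the matrix algebra $A \otimes_R K$, and let $l$ be the length of $\Lambda \otimes_R K$ over it.
Condition (1) gives $ln = l^2$, so $g \otimes K$ is bijective.
Let $\p \subset R$ be a prime of height $1$. Then $f$ is an isomorphism over $R_{\p}$, and $Q_{\p}$ is a shift of a free module because it has no self-extensions in non-zero degrees.
Hence $A_{\p}$ is a matrix algebra over $R_{\p}$. This is a maximal order, so $A_{\p} = \Lambda_{\p}$.
Since $A$ is reflexive and $\Lambda$ is torsion free, we obtain $A = \Lambda$.

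Now $\Phi$ is an exact endofunctor of $D^b(\md A)$ which is isomorphic to the identity on $\md A$. By dimension shifting with projective resolutions, it is bijective on all extension groups of modules. Hence it is an equivalence.
\end{proof}

We conclude with examples concerning the hypotheses.

\begin{Expl}
Neither finiteness nor faithfulness can be omitted from Theorem~\ref{intro1}~(2).
Let $f$ be a flopping contraction of a smooth rational curve $C$ in a smooth $3$-fold.
For $s = \cO_y$ with $y \in C$, the algebra $A = \hat{\cO}_{Y,y}$ is faithful over $R$.
For $s = \cO_C(-1)$, it is the contraction algebra, which is finite dimensional (\cite{DW}).
Neither collection is full, since the Grothendieck group of $D^b_Z(Y)$ has rank $2$.
\end{Expl}

\begin{Expl}\label{blowup}
Let $Y' \to X$ be a projective resolution of dimension at least $2$ with a full simple collection $s'$. Let $g: Y \to Y'$ be the blowing up at a closed point, with exceptional divisor $E$.
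Since $Lg^*$ is fully faithful, $s = Lg^*s'$ is a simple collection with the same parameter algebra as $s'$, which is finite and faithful over $R$.
The supports of the objects of $\cT$ are unions of fibers of $g$, so $\cO_y \notin \cT$ for $y \in E$.
If $\omega_{Y'}$ is generated by global sections, then $B = E$. In this case $\cO_y \in \cT$ if and only if $y \notin B$.

In particular, let $Y$ be a resolution of a rational surface singularity. Then the conditions of Corollary~\ref{minimal} are equivalent for all $s$ if and only if $Y$ is minimal.
Indeed every resolution has a tilting generator (\cite{VdB}), and the canonical sheaf of the minimal one is nef, hence generated by global sections (\cite{Lipman}~Theorem~12.1).
\end{Expl}

\begin{Expl}\label{cone}
Let $n \ge 2$ and $d \ge 1$. Let $R$ be the $d$-th Veronese subring of $k[[x_1,\dots,x_n]]$, and let $Y$ be the blowing up of the closed point, so that $Z \cong \mathbf P^{n-1}$ has normal bundle $\cO(-d)$ (cf. \cite{Kperv}~\S 4.1).
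We have $\omega_Y \cong \cO_Y(d-n)$. Hence Corollary~\ref{minimal} applies if $d \ge n$, and Theorem~\ref{crepant} applies if $d = n$.

If $d < n$, then the implication (2) $\Rightarrow$ (1) of the corollary fails.
The sheaf $T = \bigoplus_{i=0}^{d-1} \cO_Y(i)$ has no higher self-extensions. The modules over $\Lambda = \End(T)$ are the $\mathbf Z/d$-graded $k[[x_1,\dots,x_n]]$-modules, so $\Lambda$ has finite global dimension.
Thus $\bullet \otimes^L_{\Lambda} T$ embeds $D^b(\md\Lambda)$ into $D^b(Y)$.
The images of the $d$ simple modules form a simple collection whose parameter algebra $\Lambda$ is finite and faithful over $R$.
It is not full, because the Grothendieck group of $D^b_Z(Y)$ has rank $n$.
\end{Expl}

\begin{Que}
Assume that $Y$ is regular and $K_Y$ is nef over $X$. Are the conditions of Corollary~\ref{minimal} still equivalent?
Our proof uses sections of $\omega_Y$ itself, and we do not know how to use sections of its powers.
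\end{Que}

\end{document}
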